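# Compact Hermitian surfaces whose complex structure is a harmonic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hermitian metrics on compact complex surfaces for which the complex structure is a harmonic map into the twistor space. They are the Kähler metrics, the Vaisman metrics, and an explicit family of deformations of Vaisman metrics depending on one function of one variable. We also show that, in every dimension, a compact locally conformally Kähler Gauduchon metric has this property if and only if it is Kähler or Vaisman.

## 1. Introduction

All manifolds are connected and all data are smooth. Let $(M,g,J)$ be a Hermitian manifold of complex dimension $n\ge2$. Put $\Omega=g(J\cdot,\cdot)$, and $J\zeta=-\zeta\circ J$ for $1$-forms $\zeta$. The structure $J$ is a section of the twistor bundle $\mathcal Z\to M$. We give $\mathcal Z$ any of its standard metrics; the scale of the fibres plays no role. We say that **$J$ is harmonic** if $J:M\to\mathcal Z$ is a harmonic *map*. This is stronger than being a harmonic section in the sense of Wood [W].

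If $n=2$, then $d\Omega=\theta\wedge\Omega$ for a unique $1$-form $\theta$, the Lee form. In any dimension, $g$ is *locally conformally Kähler* (lcK) if $d\Omega=\theta\wedge\Omega$ with $d\theta=0$. An lcK metric is *Vaisman* if $\theta$ is parallel and nonzero. A metric is *Gauduchon* if its Lee form is co-closed. We write $B=\theta^\sharp$.

### Previous results

The main theorem of Davidov, Ul Haq and Mushkarov for integrable $J$ is a pointwise criterion.

> **Theorem** ([DHM, Theorem 1]). On a Hermitian surface, $J$ is harmonic if and only if $d\theta$ has type $(1,1)$ and $\rho(\cdot,B)=\rho^*(\cdot,B)$, where $\rho$ and $\rho^*$ are the Ricci and $*$-Ricci tensors.

They check that the criterion holds for an invariant metric on primary Kodaira surfaces, and that it fails for Tricerri's metric on Inoue surfaces of type $S^0$. In arbitrary dimension, González-Dávila and Martín Cabrera [GM] show that the standard Hopf manifold gives a harmonic map, while certain conformally flat lcK tori do not. See also the survey [D], and [DM] for the case where the source is itself a twistor space.

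To my knowledge, it was not known which compact complex surfaces admit a metric satisfying the criterion, or what these metrics are. We answer both questions.

### New results

**Definition.** Let $(M,J)$ be compact, and let $\Omega_0$ be a Vaisman metric whose Lee form $\theta_0$ has length $1$. Let $\lambda>0$ and $v$ be functions with
$$d\lambda\wedge\theta_0=0,\qquad dv=\lambda(1-\lambda)\theta_0 .$$
We call the Hermitian metric
$$\Omega=e^{v}\big(\Omega_0+(\lambda^2-1)\,\theta_0\wedge J\theta_0\big)\tag{1}$$
a *model metric*.

These are easy to list. If $\lambda$ is constant, then $\lambda=1$ because $\theta_0$ is not exact, and we obtain exactly the Vaisman metrics.

If $\lambda$ is not constant, then by Lemma 3 below $\theta_0=dt$ for a fibration $t:M\to\mathbb R/\ell\mathbb Z$, and $\lambda=\lambda(t)$. The only constraint is $\int_0^\ell\lambda\,dt=\int_0^\ell\lambda^2dt$, which holds for exactly one positive multiple of each positive periodic function. For example, on $(\mathbb C^2\setminus0)/(z\sim e^{\pi}z)$ one may take
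$$g_0=4|z|^{-2}g_{\rm flat},\qquad t=-\log|z|^2,\qquad \lambda=\tfrac49(2+\sin t).$$

**Theorem A.** *Let $(M,g,J)$ be a compact Hermitian surface. Then $J$ is harmonic if and only if $g$ is Kähler or a model metric. In the second case $\Omega_0$, $\lambda$ and $v$ are uniquely determined by $g$.*

Belgun [Be] classified the compact complex surfaces that admit Vaisman metrics. They are the minimal properly elliptic surfaces with odd $b_1$, the primary and secondary Kodaira surfaces, and the Hopf surfaces that are elliptic or of class 1. All of them have odd $b_1$. Theorem A therefore gives the following.

**Corollary B.** *Let $(M,J)$ be a compact complex surface.*

1. *If $b_1$ is even, $J$ is harmonic exactly for the Kähler metrics.*
2. *If $b_1$ is odd, $J$ is harmonic for some Hermitian metric if and only if $(M,J)$ is in Belgun's list. In particular, there is no such metric on any Inoue surface, on any class VII surface with $b_2>0$, or on any non-minimal surface with odd $b_1$.*

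The next two results go beyond surfaces.

**Theorem C.** *Let $(M,g,J)$ be a compact Hermitian surface, or a compact lcK manifold of any dimension. Suppose that $g$ is Gauduchon or that $|\theta|$ is constant. Then $J$ is harmonic if and only if $g$ is Kähler or Vaisman.*

**Theorem D.** *Let $(M,g,J)$ be an lcK manifold with $n\ge3$ and $\theta\not\equiv0$.*

1. *If $J$ is harmonic, then $\theta$ vanishes nowhere. Compactness is not needed.*
2. *If $M$ is compact, then $g$ is a model metric if and only if $J$ is harmonic and the plane field $\operatorname{span}(B,JB)$ is integrable.*

I do not know whether the integrability hypothesis in Theorem D(2) can be dropped. Non-integrable almost complex structures are not considered here.

### Tools and credit

We use the strong maximum principle and the following published results.

* Every conformal class of Hermitian metrics on a compact complex manifold contains a Gauduchon metric [Ga].
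* A solution of a linear second-order elliptic equation with smooth real coefficients on a connected manifold vanishes identically if it vanishes on a nonempty open set [Ar].
* A compact lcK manifold with $\theta\not\equiv0$ on which $\nabla B$ anticommutes with $J$ is Vaisman [MM, Theorem 1].

The metrics in parentheses in (1) were introduced in [MMO] as lcK metrics with holomorphic Lee field.

Our starting point is the stress-energy tensor of Baird and Eells [BE]. It shows that, on an lcK surface, $J$ is harmonic exactly when the semipositive form $|\theta|^2\Omega-\theta\wedge J\theta$ is closed. Closed semipositive forms on non-Kähler surfaces were studied by Harvey and Lawson [HL] and by Chiose and Toma [CT]. Steps 2 and 3 of Section 4 are direct proofs, in our setting, of facts from that theory, and the alternative in Step 6 parallels a dichotomy in [CT]. That theory does not suffice for Theorem A, because Inoue surfaces and blow-ups of Vaisman surfaces also carry such forms. The main difficulty is to exclude zeros of $\theta$, which do occur locally when $n=2$.

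## 2. A criterion without curvature

In this section $g$ is lcK. We identify vectors and $1$-forms by $g$ and put
$$m=n-1,\quad A=JB,\quad \sigma=J\theta,\quad u=|\theta|^2,\quad S=\nabla B,\quad h=\operatorname{div}B=\operatorname{tr}S,$$
$$\alpha=u\Omega-\theta\wedge\sigma .$$
The endomorphism $S$ is symmetric. We have $\iota_B\Omega=\sigma$, $\iota_A\Omega=-\theta$ and $\iota_A\alpha=\iota_B\alpha=0$. The standard formula
$$2\nabla_X\Omega=X\wedge\sigma+JX\wedge\theta\tag{2}$$
gives $\nabla_AJ=\nabla_BJ=0$ and $\sum_i(\nabla_{e_i}J)e_i=mA$ for an orthonormal frame $(e_i)$. Hence $\operatorname{div}A=0$.

Cartan's formula gives $\mathcal L_A\Omega=0$ and $\mathcal L_B\Omega=d\sigma+\alpha$. Computing $\mathcal L_B\Omega$ with $\nabla$ instead, we get
$$d\sigma=g\big((JS+SJ)\cdot,\cdot\big)-\alpha,\qquad \operatorname{tr}_\Omega d\sigma=h-mu,\tag{3}$$
where the trace is normalized by $\operatorname{tr}_\Omega\Omega=n$. In particular $d\sigma$ has type $(1,1)$.

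**Proposition 1.** *On an lcK manifold the following are equivalent.*

* (a) *$J$ is harmonic.*
* (b) *The tensor $Q=(n-2)u\,g+\theta\otimes\theta+\sigma\otimes\sigma$ is divergence free.*
* (c) $(2n-3)SB+JSA+hB=0$.
* (d) $\iota_Ad\sigma=-m\,du-h\theta$.
* (e) $d\alpha\wedge\Omega^{n-2}=0$.

*Proof.* The vertical part of the tension field $\tau$ of $J$ is the part of $\operatorname{tr}\nabla^2J$ that anticommutes with $J$ ([W]; [DM, Proposition 1]). By (2),
$$2\operatorname{tr}\nabla^2\Omega=d\sigma+m\,\sigma\wedge\theta+\sum_iJe_i\wedge Se_i .$$
All three terms have type $(1,1)$, so $\tau$ is horizontal. This is the known fact that lcK structures are harmonic sections [GM].

Let $\tilde g$ be the metric of $\mathcal Z$. By (2), $J^*\tilde g=g+C(ug-\theta\otimes\theta-\sigma\otimes\sigma)$ for a constant $C>0$. So the stress-energy tensor $\frac12(\operatorname{tr}J^*\tilde g)g-J^*\tilde g$ equals $mg+CQ$. By [BE], its divergence is $-\tilde g(\tau,J_*\,\cdot)$. Since $\tau$ is horizontal and $J$ is a section, this vanishes if and only if $\tau=0$. Thus (a)⇔(b).

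We have $\nabla u=2SB$, $\nabla_AA=JSA$ and $\operatorname{div}A=0$. So the left side of (c) is $\operatorname{div}Q$. By (3), $\iota_Ad\sigma=JSA-SB$, so the left side of (c) also equals $\iota_Ad\sigma+m\,du+h\theta$. Thus (b)⇔(c)⇔(d).

Finally,
$$d\alpha=(du+u\theta)\wedge\Omega+\theta\wedge d\sigma.\tag{4}$$
Contracting $d\sigma\wedge\Omega^m=\frac1n(h-mu)\Omega^n$ with $A$ gives
$$m\,\theta\wedge d\sigma\wedge\Omega^{m-1}=\big(\iota_Ad\sigma+(h-mu)\theta\big)\wedge\Omega^m .$$
Hence $m\,d\alpha\wedge\Omega^{m-1}=(\iota_Ad\sigma+m\,du+h\theta)\wedge\Omega^m$, and (d)⇔(e). ∎

**Lemma 2.** *A model metric, in any dimension, is lcK and has harmonic $J$. It determines $\Omega_0$, $\lambda$ and $v$.*

*Proof.* By (3), $\alpha_0:=\Omega_0-\theta_0\wedge J\theta_0=-dJ\theta_0$. So $\Omega'=\alpha_0+\lambda^2\theta_0\wedge J\theta_0$ satisfies $d\Omega'=\lambda^2\theta_0\wedge\Omega'$. For $\Omega=e^v\Omega'$ it follows that
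$$\theta=dv+\lambda^2\theta_0=\lambda\theta_0,\qquad u=e^{-v},\qquad\alpha=\alpha_0 .$$
Thus $\theta$ and $\alpha$ are closed, and Proposition 1(e) applies. The data are recovered as $v=-\log u$, $\lambda=1+u^{-2}B(u)$ and $\Omega_0=\alpha+\lambda^{-2}\theta\wedge\sigma$. ∎

We will also need a classical fact about closed $1$-forms.

**Lemma 3.** *Let $\theta$ be a closed $1$-form without zeros on a compact manifold $M$. Suppose $dF\wedge\theta=0$ for some nonconstant function $F$. Then $\theta=dt$ for a fibration $t:M\to\mathbb R/\ell\mathbb Z$ with connected fibres.*

*Proof.* A component $N$ of a nonempty regular level of $F$ is a compact leaf of $\ker\theta$. The flow $\Theta_t$ of a vector field $T$ with $\theta(T)=1$ preserves $\theta$, so it permutes the leaves. The union of the translates of any leaf is open. By connectedness, every leaf is some $\Theta_t(N)$. The subgroup $\{t:\Theta_t(N)=N\}$ is discrete since $N$ is compact, and nonzero since $M$ is compact. It is the required $\ell\mathbb Z$. ∎

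## 3. The structure equation

In this section $g$ is lcK and $J$ is harmonic. Evaluating (d) on $A$ gives $Au=0$. Also $\iota_{[A,B]}\Omega=\mathcal L_A\sigma=\iota_Ad\sigma+du$. Thus
$$Au=0,\qquad \iota_{[A,B]}\Omega=-(n-2)\,du-h\theta.\tag{5}$$

On $U=\{\theta\ne0\}$ put
$$w=1/u,\qquad T=wB,\qquad H=\ker\theta\cap\ker\sigma,\qquad \nu=\theta\wedge\sigma\wedge\alpha^m .$$
Then $\theta(T)=1$, $\mathcal L_T\theta=0$, and $\nu$ is a volume form.

From now on, a form is called *horizontal* if $\iota_T$ and $\iota_A$ annihilate it. Norms and traces of horizontal forms are taken with respect to the Hermitian metric $\alpha|_H$. For a horizontal $(1,1)$-form $\beta$, we let $|\beta|^2$ be the sum of the squares of its $m$ eigenvalues.

For a function $\varphi$, define $d_H\varphi$ and $D\varphi$ by
$$d_H\varphi=d\varphi-(T\varphi)\theta-w(A\varphi)\sigma,\qquad (D\varphi)\,\nu=m\,\theta\wedge\sigma\wedge d(Jd_H\varphi)\wedge\alpha^{m-1}.$$
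The operator $D$ annihilates constants and satisfies
$$D(F(\varphi))=F'(\varphi)D\varphi+F''(\varphi)|d_H\varphi|^2 .$$
Its principal symbol is the squared norm of the horizontal part of a covector. Hence
$$\mathcal E=T^2+A^2+D$$
is an elliptic operator on $U$ with no zeroth-order term. Finally put
$$a=d_H\log u,\qquad \lambda=1+T\log u,\qquad c=m(\lambda-1)+wh .$$

**Lemma 4.** *There is a horizontal trace-free $(1,1)$-form $\beta$ on $U$ such that*
$$d\sigma=\theta\wedge(c\sigma+mJa)-m\,\sigma\wedge a-\lambda\alpha+\beta.\tag{6}$$
*Moreover $\mathcal L_T\nu=c\nu$, and*
$$T\lambda-c\lambda=D\log w+m|a|^2+\tfrac1m|\beta|^2.\tag{7}$$

*Proof.* Since $d\log u=(\lambda-1)\theta+a$, condition (d) reads $\iota_Ad\sigma=-u(c\theta+ma)$. As $d\sigma$ has type $(1,1)$, we have $\iota_Bd\sigma=-J\iota_Ad\sigma$. Therefore
$$\mathcal L_T\sigma=\iota_Td\sigma=c\sigma+mJa .$$
These two contractions give the non-horizontal terms in (6). By (3), the horizontal part of $d\sigma$ has $\Omega$-trace $h-mu-cu=-m\lambda u$. This proves (6).

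Write $\equiv$ for equality modulo the ideal generated by $\theta$ and $\sigma$. By (4) and (6),
$$\mathcal L_T\alpha=\iota_Td\alpha\equiv\lambda\alpha+d\sigma\equiv\beta,\qquad \mathcal L_Td\sigma\equiv c(-\lambda\alpha+\beta)+m\,dJa .$$
Since $Ja\wedge\alpha^m=0$ and $\beta\wedge\alpha^{m-1}=0$, we get $\mathcal L_T\nu=c\nu$.

Now apply $\mathcal L_T$ to the identity $\theta\wedge\sigma\wedge d\sigma\wedge\alpha^{m-1}=-\lambda\nu$. The left side gives three terms:
$$\begin{aligned}
\theta\wedge\mathcal L_T\sigma\wedge d\sigma\wedge\alpha^{m-1}&=(-c\lambda-m|a|^2)\,\nu,\\
\theta\wedge\sigma\wedge\mathcal L_Td\sigma\wedge\alpha^{m-1}&=(-c\lambda+D\log u)\,\nu,\\
(m-1)\,\theta\wedge\sigma\wedge d\sigma\wedge\beta\wedge\alpha^{m-2}&=-\tfrac1m|\beta|^2\,\nu .
\end{aligned}$$
Here we used $m\,a\wedge Ja\wedge\alpha^{m-1}=|a|^2\alpha^m$ and $m(m-1)\beta^2\wedge\alpha^{m-2}=-|\beta|^2\alpha^m$. When $m=1$, we have $\beta=0$ and the third term is absent. The right side gives $-(T\lambda+c\lambda)\nu$. Comparing the two sides proves (7). ∎

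**Proposition 5.** *Suppose in addition that $M$ is compact, $U=M$ and $d_Hu=0$. Then $g$ is a model metric. If $u$ is constant, $g$ is Vaisman.*

*Proof.* Now $a=0$ and $d\log u=(\lambda-1)\theta$. Hence $d\lambda\wedge\theta=0$, and (7) reads
$$T\lambda-c\lambda=|\beta|^2/m .$$
We claim that $\beta=0$ and $\lambda>0$.

If $u$ is constant, then $\lambda=1$, and $\int_Mc\nu=\int_M\mathcal L_T\nu=0$ gives $\beta=0$.

Otherwise Lemma 3 gives $\theta=dt$ with compact connected fibres $N_t$, and $\lambda=\lambda(t)$. Put $V(t)=\int_{N_t}\iota_T\nu>0$. Then $V'(t)=\int_{N_t}c\,\iota_T\nu$, so
$$\Big(\frac\lambda V\Big)'=\frac1{mV^2}\int_{N_t}|\beta|^2\,\iota_T\nu\ \ge0 .$$
Since $\lambda/V$ is periodic, it is constant and $\beta=0$. At a maximum of $u$ we have $\lambda=1$, so $\lambda>0$ everywhere. This proves the claim.

It follows that $d\lambda=c\lambda\theta$, and (6) becomes $d\sigma=c\,\theta\wedge\sigma-\lambda\alpha$. So $\theta_0=\theta/\lambda$ is closed and $dJ\theta_0=-\alpha$. The positive form $\Omega_0=\alpha+\theta_0\wedge J\theta_0$ then satisfies
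$$d\Omega_0=\theta_0\wedge\Omega_0,\qquad|\theta_0|_{\Omega_0}=1,\qquad dJ\theta_0=-(\Omega_0-\theta_0\wedge J\theta_0).$$
By (3) applied to $\Omega_0$, the covariant derivative of its Lee field anticommutes with $J$. By [MM], $\Omega_0$ is Vaisman.

With $v=-\log u$ we have $dv=\lambda(1-\lambda)\theta_0$, and $\Omega=w(\alpha+\theta\wedge\sigma)$ is (1). If $u$ is constant, $\Omega$ is a constant multiple of $\Omega_0$. ∎

## 4. Proof of Theorem A

Kähler metrics and model metrics have harmonic $J$ by Proposition 1 and Lemma 2. Lemma 2 also gives uniqueness.

Conversely, let $(M,g,J)$ be a compact Hermitian surface with $J$ harmonic and $\theta\not\equiv0$. By [DHM, Theorem 1], $d\theta$ has type $(1,1)$. Also $d\theta\wedge\Omega=d^2\Omega=0$, so $d\theta$ is anti-self-dual. Since $\int_M d\theta\wedge d\theta=0$, we get $d\theta=0$. Sections 2 and 3 therefore apply with $m=1$. By Proposition 5, it suffices to prove that
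$$U=M\quad\text{and}\quad d_Hw=0 .$$

By Proposition 1 and (5),
$$d\alpha=0,\qquad\alpha\wedge\alpha=0,\qquad Au=0,\qquad[A,B]=hA.\tag{8}$$
On $U$ put $k=wh$ and $p=\lambda w=w-Tw$. Multiplying (7) by $w$ gives
$$Tp-kp=Dw.\tag{9}$$
Let $f$ be a local primitive of $\theta$ and put $W=e^{-f}w$. Then $TW=-e^{-f}p$ and $DW=e^{-f}Dw$, so (9) becomes
$$T^2W+DW+(1-k)TW=0,\qquad AW=0.\tag{10}$$

Below, $U_0$ denotes an arbitrary connected component of $U$. Since $u=0$ on $\partial U_0$, the product of $w$ with any positive continuous function on $M$ attains a minimum on $U_0$.

### Step 1. The form $\theta$ is not exact

Suppose $\theta=df$ on $M$. Then $W$ attains a minimum on $U_0$ and satisfies $\mathcal EW+(1-k)TW=0$. By the strong maximum principle it is constant on $U_0$. So $w$ is bounded on $U_0$, which forces $\partial U_0=\emptyset$ and $U_0=M$. This is impossible, since $df$ has a zero.

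### Step 2. We have $\alpha=dJ\xi$ with $\xi=d\psi-\kappa\theta$, for some $\psi\in C^\infty(M)$ and some constant $\kappa>0$

Let $\Omega_1$ be a Gauduchon metric conformal to $\Omega$. Its Lee form $\theta_1$ is cohomologous to $\theta$, so $\theta_1\not\equiv0$ by Step 1. In this step traces, norms and integrals refer to $\Omega_1$. By (3), $\operatorname{tr}dJ\theta_1=-|\theta_1|^2$.

The elliptic operator
$$\varphi\mapsto\operatorname{tr}dJd\varphi=\operatorname{div}\nabla\varphi-\langle\theta_1,d\varphi\rangle$$
has index zero, and its kernel consists of the constants. Its values have integral zero because $\theta_1$ is co-closed. Its image is therefore the space of all functions with integral zero.

Put $\kappa=\int\operatorname{tr}\alpha\big/\!\int|\theta_1|^2>0$. We can then choose $\xi=d\varphi-\kappa\theta_1$ so that the $(1,1)$-form $\gamma=\alpha-dJ\xi$ is trace free, hence anti-self-dual. By (8) and Stokes' theorem, $\int\gamma\wedge\gamma=\int\alpha\wedge\alpha=0$. So $\gamma=0$. Since $\theta_1-\theta$ is exact, $\xi$ has the required form.

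### Step 3. The foliation $\mathcal F=\ker\alpha=\operatorname{span}(A,B)$ of $U$ is holomorphic

The argument is an integrated Bochner formula, in the spirit of the curvature formula of Bedford and Kalka [BK] for Monge–Ampère foliations.

We compute in the local Kähler metrics $\hat g=e^{-f}g$, where $df=\theta$. Put
$$X=\hat\nabla f=e^fB,\qquad\hat S=\hat\nabla X,\qquad\Delta f=\operatorname{tr}\hat S,\qquad P=\tfrac12(\hat S+J\hat SJ).$$
The endomorphism $P$ is symmetric and anticommutes with $J$. Moreover $\mathcal L_XJ=2JP$ and $\mathcal L_{JX}J=-2P$.

Since $\alpha=*(df\wedge Jdf)$ is closed, the tensor $df\otimes df+Jdf\otimes Jdf$ is $\hat g$-divergence free. This says that
$$2PX=-(\Delta f)X.\tag{11}$$
On $U$, the vectors $X$ and $JX$ are thus eigenvectors of $P$ with eigenvalues $\mp\frac12\Delta f$. So $P$ preserves $H$, and
$$|P|^2-\tfrac12(\Delta f)^2=\big|P|_H\big|^2\quad\text{on }U.$$

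Bochner's formula gives $\operatorname{div}\hat S=d\Delta f+\operatorname{Ric}(X,\cdot)$. The $J$-invariant tensor $\hat S-P$ corresponds to the closed form $\frac12dJdf$, so its divergence is $\frac12d\Delta f$. Hence
$$\operatorname{div}(PX)=|P|^2+\tfrac12X(\Delta f)+\operatorname{Ric}(X,X).$$
Substitute (11) and $X(\Delta f)=\operatorname{div}((\Delta f)X)-(\Delta f)^2$. If $\varrho$ is the Ricci form of $\hat g$, then $\operatorname{Ric}(X,X)\operatorname{vol}_{\hat g}=\varrho\wedge\alpha$. We obtain
$$\big(|P|^2-\tfrac12(\Delta f)^2\big)\operatorname{vol}_{\hat g}=-\varrho\wedge\alpha-d\big((\Delta f)\,\iota_X\operatorname{vol}_{\hat g}\big).\tag{12}$$

In real dimension four, adding a constant to $f$ changes neither the left side of (12), nor $\varrho$, nor $(\Delta f)\iota_X\operatorname{vol}_{\hat g}$. So these are smooth forms on all of $M$. Since $\varrho$ is closed and $\alpha$ is exact, the left side of (12) has integral zero.

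The derivative of a smooth function vanishes almost everywhere on the zero set of that function. Applying this to the components of $df$ shows that $\hat S=0$ almost everywhere on $M\setminus U$. It follows that $P|_H=0$ on $U$.

Thus $\mathcal L_XJ$ and $\mathcal L_{JX}J$ take values in $\mathcal F$, and $J$ descends to the local leaf spaces of $\mathcal F$. This proves the assertion. We record two consequences.

First, $\mathcal L_AJ$ vanishes on $H$, because $A=e^{-f}JX$ and $df|_H=0$. By (8), $(\mathcal L_AJ)B=hB$ and $(\mathcal L_AJ)A=-hA$. So
$$\mathcal L_AJ=k(\theta\otimes B-\sigma\otimes A)\quad\text{on }U.\tag{13}$$

Second, each point of $U$ has a neighbourhood with a holomorphic submersion $\pi$ onto a Riemann surface $\Sigma$, whose fibres are the local leaves of $\mathcal F$. The form $\alpha$ is the pull-back of a Kähler form on $\Sigma$. The fibres of $(f,\pi)$ are the local orbits of $A$. So a function $\varphi$ with $A\varphi=0$ is locally a function on $\mathbb R\times\Sigma$, and
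$$T\varphi=\partial_f\varphi,\qquad d_H\varphi=d_\Sigma\varphi,\qquad D\varphi=\Delta_\Sigma\varphi.\tag{14}$$
The metric of $\Sigma$ does not depend on $f$. Hence $T$ and $D$ preserve $A$-invariant functions and commute on them.

### Step 4. We have $Ah=0$ on $M$

Applying $A$ to (9) and using (14) gives $p\,Ak=0$. Applying $1-T$ to (9) gives $(1-T)(Tp-kp)=Dp$, that is,
$$\mathcal Ep-(1+k)Tp+(k-Tk)p=0 .$$
At a minimum of $w$ on $U_0$ we have $p=w>0$. By unique continuation, $\{p\neq0\}$ is dense in $U_0$. So $Ak=0$ on $U$, and $Ah=A(uk)=0$ there. Outside $U$ the field $A$ is zero.

### Step 5. We have $\xi(A)=0$

Define smooth functions on $M$ by
$$G=\xi(B)=B\psi-\kappa u,\qquad G'=\xi(A)=A\psi .$$
Since $dJ\xi=\alpha$ and $\iota_A\alpha=0$, Cartan's formula gives $\mathcal L_A(J\xi)=dG$. On the other hand, $\mathcal L_A(J\xi)=JdG'-\xi\circ\mathcal L_AJ$. By (13),
$$dG+kG\theta=J(dG'+kG'\theta)\quad\text{on }U.\tag{15}$$
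Evaluating on $B$ gives
$$\operatorname{div}(GB)=BG+hG=-AG'.\tag{16}$$
This holds on all of $M$, since $A$, $B$ and $G$ vanish outside $U$.

We now average along $A$. Let $R$ be the closure of $A(C^\infty(M))$ in $L^2(M,\operatorname{vol}_g)$, and let $\Pi$ be the orthogonal projection onto $R^\perp$. Since $\operatorname{div}A=0$ and $Au=0$, we have $\Pi u=u$.

Let $\Psi_s$ be the flow of $B$. Put $K_s\varphi=\varphi\circ\Psi_s$ and $j_s=\exp\int_0^sK_rh\,dr$. Then $\Psi_s^*\operatorname{vol}_g=j_s\operatorname{vol}_g$. So $K_s$ is bounded on $L^2$, with adjoint $K_s^*=j_{-s}K_{-s}$.

From $[B,A]=-hA$ we get $\Psi_s^*A=j_s^{-1}A$, that is,
$$K_s(A\varphi)=j_s^{-1}A(K_s\varphi).$$
Taking $\varphi=h$ and using Step 4 gives $A(K_sh)=0$, and hence $Aj_s=0$. Therefore
$$K_s(A\varphi)=A(j_s^{-1}K_s\varphi),\qquad K_s^*(A\varphi)=A(K_{-s}\varphi).$$
Both $K_s$ and $K_s^*$ preserve $R$, so $K_s$ commutes with $\Pi$. Thus $\langle\Pi G,K_s\psi\rangle=\langle K_s^*G,\Pi\psi\rangle$. Differentiating at $s=0$ and using (16), we get
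$$\langle\Pi G,B\psi\rangle=\langle AG',\Pi\psi\rangle=0 .$$
Integrating by parts and using (16) again,
$$\langle G,B\psi\rangle=\langle AG',\psi\rangle=-\|G'\|^2 .$$
Subtract these two identities. Since $B\psi=G+\kappa u$ and $\Pi u=u$,
$$-\|G'\|^2=\langle G-\Pi G,\,G+\kappa u\rangle=\|G-\Pi G\|^2 .$$
Hence $G'=0$. Equations (15) and (16) become
$$dG=-kG\,\theta\ \ \text{on }U,\qquad \operatorname{div}(GB)=0\ \ \text{on }M.\tag{17}$$

### Step 6. The function $G$ has no zeros in $U$

Along any path in $U_0$, the first equation in (17) is a linear homogeneous ODE for $G$. So either $G$ has no zeros in $U_0$, or $G\equiv0$ there. Suppose that $G\equiv0$ on $U_0$.

Then $\xi$ is horizontal on $U_0$. Its local primitives $\varphi=\psi-\kappa f$ satisfy $T\varphi=A\varphi=0$. Also $D\varphi=1$, because $dJd\varphi=\alpha$.

The function $y=we^{-\psi/\kappa}$ attains a minimum at some $x_0\in U_0$. Near $x_0$ we have $W=ye^{\varphi/\kappa}$. At $x_0$ we therefore find
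$$TW=0,\qquad T^2W\ge0,\qquad DW=e^{\varphi/\kappa}\Big(Dy+\frac y\kappa+\frac{y}{\kappa^2}|d_H\varphi|^2\Big)>0 .$$
This contradicts (10).

### Step 7. We have $U=M$

Since $G=0$ on $\partial U_0$, the sets $C_\varepsilon=\{x\in U_0:|G(x)|\ge\varepsilon\}$ are compact for $\varepsilon>0$. If $G$ is constant on $U_0$, then $U_0$ is compact by Step 6, and so $U_0=M$.

Otherwise, by Sard's theorem, $G|_{U_0}$ has a nonempty regular level. By (17), a component $N$ of this level is a compact leaf of $\ker\theta$. Let $\Theta_t$ be the local flow of $T$ on $U_0$. For small $\delta>0$, the set $N_\delta=\bigcup_{|t|\le\delta}\Theta_t(N)$ is a compact neighbourhood of $N$ in $U_0$.

By (17) and Step 6, the flow $\Psi_s$ of $B$ preserves the finite measure $|G|\operatorname{vol}_g$ on $U_0$, and this measure has positive density. By Poincaré recurrence, some trajectory of $B$ visits $N_\delta$ at arbitrarily large times.

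Along this trajectory $\int u\,ds=\infty$, since $u$ has a positive lower bound on $\bigcup_{0\le s\le1}\Psi_s(N_\delta)$. So, when reparametrized as a trajectory of $T=B/u$, it still visits $N_\delta$ at arbitrarily large times. It therefore meets $N$ at two different times. We obtain a trajectory $x(t)$ of $T$, defined for $0\le t\le\ell$ with $\ell>0$, whose endpoints both lie in $N$.

Let $t\in[0,\ell]$. As long as $\Theta_t$ is defined on all of $N$, the set $\Theta_t(N)$ is a compact leaf of $\ker\theta$. By (17), $G$ takes the constant value $G(x(t))$ on it. These leaves therefore stay in the compact set $C_\varepsilon$, where $\varepsilon=\min_{[0,\ell]}|G(x(t))|>0$. Hence $\Theta_t$ is defined on all of $N$ up to $t=\ell$.

The leaf $\Theta_\ell(N)$ meets $N$, so it equals $N$. Then $\bigcup_{0\le t\le\ell}\Theta_t(N)\subset U_0$ is both compact and open. Thus $U_0=M$.

### Step 8. We have $d_Hw=0$

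Put $q=Gp$. By (17), $AG=0$, $d_HG=0$ and $TG=-kG$. So $Aq=0$, and (9) reads $Tq=G\,Dw$. Since $T$ and $D$ commute on $w$,
$$Dq=G(1-T)Dw=G(1-T)\big(G^{-1}Tq\big)=(1-k)Tq-T^2q .$$
That is, $\mathcal Eq+(k-1)Tq=0$ on the compact manifold $M$. By the strong maximum principle, $q$ is constant.

Hence $d_Hp=0$. By (14) this means $\partial_f\,d_\Sigma w=d_\Sigma w$, and so
$$T|d_Hw|^2=2|d_Hw|^2 .$$
Evaluating at a maximum of $|d_Hw|^2$ shows that $d_Hw\equiv0$.

By Proposition 5, $g$ is a model metric. This proves Theorem A. ∎

## 5. Proofs of Theorems D and C

**Proof of Theorem D(1).** We show that the zero set of $\theta$ is open. Suppose $\theta(x_0)=0$. Differentiating Proposition 1(c) at $x_0$ gives
$$(2n-3)S^2+JSJS+hS=0 .$$
Take the trace and use $\operatorname{tr}(JSJS)\ge-|S|^2$. This gives $(2n-4)|S|^2+h^2\le0$ at $x_0$. Since $n\ge3$, we get $S(x_0)=0$.

Let $r$ be the distance from $x_0$, and let $E(r)$ be the integral of $u$ over the ball of radius $r$. We have shown that $u=O(r^4)$, so $E(r)=O(r^{2n+4})$.

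We now use the standard monotonicity argument for a stress-energy tensor. The tensor $Q$ is divergence free and satisfies
$$Q\ge(n-2)u\,g,\qquad\operatorname{tr}Q=2(n-1)^2u .$$
The field $Y=r\nabla r$ satisfies $\nabla Y=\mathrm{Id}+O(r^2)$. Applying the divergence theorem to $Q(Y,\cdot)$ on a small ball gives
$$rE'(r)\le(\mu+Cr^2)E(r),\qquad\mu=\frac{2(n-1)^2}{n-2}=2n+\frac2{n-2},$$
for some constant $C$.

Thus $r^{-\mu}e^{-Cr^2/2}E(r)$ is nonnegative and nonincreasing. It tends to $0$ as $r\to0$, because $\mu<2n+4$. So $E(r)=0$ for small $r$, and $\theta$ vanishes near $x_0$. The zero set of $\theta$ is therefore open and closed. Since $\theta\not\equiv0$, it is empty. ∎

**Proof of Theorem D(2).** Suppose $J$ is harmonic. Then $U=M$ by part (1). Since $n\ge3$, equation (5) shows that $\operatorname{span}(A,B)$ is integrable if and only if $d_Hu=0$. In that case $g$ is a model metric by Proposition 5.

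Conversely, a model metric has harmonic $J$ by Lemma 2. It has $u=e^{-v}$, so $d_Hu=0$ and the plane field is integrable. ∎

**Proof of Theorem C.** Kähler and Vaisman metrics have $S=0$, so $J$ is harmonic by Proposition 1(c).

Conversely, let $J$ be harmonic and $\theta\not\equiv0$. By Theorem A or Theorem D(1), $g$ is lcK and $U=M$. If $u$ is constant, $g$ is Vaisman by Proposition 5.

Suppose instead that $h=0$, and put $y=\log w$. Then $Ay=0$, $\lambda=1-Ty$ and $c=-m\,Ty$. So (7) becomes
$$\mathcal Ey-m\lambda\,Ty=-m|a|^2-\tfrac1m|\beta|^2\le0 .$$
By the strong maximum principle $y$ is constant, and the previous case applies. ∎

**Remark.** Theorem D(1) fails for $n=2$. On $\mathbb C^2$ take $g=e^{|z_1|^2-|z_2|^2}g_{\rm flat}$. Then $\alpha=2i\,d(z_1z_2)\wedge d(\overline{z_1z_2})$ is closed, so $J$ is harmonic, and $\theta$ has an isolated zero. So the absence of zeros in Theorem A is a global phenomenon.
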